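\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bbZ}{\mathbb{Z}}

\newcommand{\boxedproblem}[3]{
\vspace{5pt}
\noindent\fbox{\begin{minipage}{0.95\linewidth}
\textsc{#1}\\
\textbf{Input:} #2\\
\textbf{Task:} #3
\end{minipage}}
\vspace{5pt}
}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Non-Null $S$--$T$ Paths, Half-Integral Packing,\\ and Linear Erd\H{o}s--P\'osa Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

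\begin{abstract}
Menger's theorem has no analogue for odd $S$--$T$ paths, not even an approximate one, unless each vertex may be used twice.
Chekan, Geniet, Hatzel, Pilipczuk, Soko{\l}owski, Seweryn, and Witkowski showed that this relaxation is enough.
In a graph labeled by a \emph{finite} group $\Gamma$, either there are $k$ non-null $S$--$T$ paths using each vertex at most twice, or $f_\Gamma(k)$ vertices meet all non-null $S$--$T$ paths.
Their theorem leaves open whether the same holds for infinite groups, and how fast the bound has to grow.

We settle both questions by showing that $4(k-1)$ vertices suffice for every group.
This is optimal up to a constant factor.
The proof turns non-null paths into terminals of a 0/1/all constraint system and applies the half-integral packing theorem of Iwata, Yamaguchi, and Yoshida.
It also gives the bound $6(k-1)$ for non-null paths between any number of terminal classes, and hence a $12$-approximation for unweighted \textsc{Odd Multiway Node Cut}.
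A variant gives a linear bound for paths that are non-null in two group labelings at once.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

\subsection{Half-Integral Erd\H{o}s--P\'osa Theorems for Paths}

Packing and covering are the two sides of many min--max theorems on paths.
If a graph has no $k$ disjoint paths between vertex sets $S$ and $T$, then $k-1$ vertices meet all such paths.
If it has no $k$ disjoint paths with both ends in a set $A$, then $2(k-1)$ vertices meet all of those~\cite{Gallai}.
Mader's theorem~\cite{Mader} contains both statements.
It concerns paths whose ends lie in different classes of a partition of $A$.

Side conditions on paths are conveniently expressed by labeling the edges with elements of a group $\Gamma$.
A path is \emph{non-null} if the product of its labels is not the identity.
Having odd length is a condition of this kind, and so is visiting a prescribed vertex set.
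Chudnovsky, Geelen, Gerards, Goddyn, Lohman, and Seymour~\cite{CGGGLS} extended the bound $2(k-1)$ to non-null paths with both ends in $A$, over any group.

Paths between two sets behave differently.
A graph may have no two disjoint odd $S$--$T$ paths while arbitrarily many vertices are needed to meet them all~\cite{BHJ}.
As with odd cycles~\cite{Reed}, one therefore considers \emph{half-integral packings}, in which each vertex may lie on two paths.
Chekan et al.~\cite{Chekan} proved that for each finite group $\Gamma$ there is a function $f_\Gamma$ with the following property.
Every $\Gamma$-labeled graph has a half-integral packing of $k$ non-null $S$--$T$ paths, or a set of at most $f_\Gamma(k)$ vertices meeting all such paths.

This differs from the classical theorems in two ways: the group must be finite, and the bound is not shown to be linear.
We remove both differences, and we allow any number of terminal classes.
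Table~\ref{tab:results} lists the bounds.
All of them come with polynomial-time algorithms.
Linear growth is necessary, as a complete graph can require $k-2$ vertices (Section~\ref{sec:app:paths}).

\begin{table}[t]
\centering
\caption{Size of a hitting set when no half-integral packing of $k$ paths exists.
A dash means that we know of no earlier bound.}\label{tab:results}
\smallskip
\begin{tabular}{|l|c|c|c|}
\hline
Paths & Group & Previous bound & This paper\\
\hline
Odd (or even) $S$--$T$ paths & $\bbZ_2$ & $f_{\bbZ_2}(k)$~\cite{Chekan} & $4(k-1)$\\
Non-null $S$--$T$ paths & finite & $f_\Gamma(k)$~\cite{Chekan} & $4(k-1)$\\
Non-null $S$--$T$ paths & arbitrary & --- & $4(k-1)$\\
Non-null $\cS$-paths & arbitrary & --- & $6(k-1)$\\
Doubly non-null terminal paths & two arbitrary groups & --- & $54k$\\
\hline
\end{tabular}
\end{table}

\subsection{Non-Null $\cS$-paths and Doubly Non-Null Paths}

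Let $G=(V,E)$ be an undirected graph and let $\hat{E}$ contain both orientations of each edge.
A \emph{$\Gamma$-labeling} is a map $\lambda:\hat{E}\to\Gamma$ that gives inverse values to opposite orientations.
The group need not be finite or abelian.
For a walk $W$, let $\lambda(W)$ be the product of the labels in the order of traversal.
The walk is \emph{null} if $\lambda(W)=1$ and \emph{non-null} otherwise.

Let $A\subseteq V$ be a set of \emph{terminals} and let $\cS$ be a partition of $A$ into \emph{classes}.
A \emph{terminal path} is a path between two distinct terminals; it may pass through other terminals.
It is an \emph{$\cS$-path} if its ends lie in different classes.
A \emph{half-integral packing of $k$ paths} is a list of $k$ paths such that each vertex lies on at most two members of the list.\footnote{A path may be listed twice. To obtain $k$ distinct paths, apply our theorems with $2k-1$ in place of $k$.}

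\boxedproblem{Non-Null $\cS$-path Cover}
{A graph $G$, a $\Gamma$-labeling $\lambda$, and a partition $\cS$ of a terminal set $A$.}
{Find a smallest vertex set that meets every non-null $\cS$-path.}

Our first result (Theorem~\ref{thm:main}) bounds the optimum of this problem by six times the largest number of paths in a half-integral packing.
The factor drops to four when there are two classes.

Having ends in different classes can itself be expressed as being non-null in a second labeling.
It is thus natural to take two labelings $\lambda_1$ and $\lambda_2$ and to ask for terminal paths that are \emph{doubly non-null}, that is, non-null in each.
Our second result (Theorem~\ref{thm:double}) is a linear bound in this generality, with a larger constant.

\subsection{Related Work on Constrained Path Packing}

Disjoint non-null paths with both ends in $A$ can be packed optimally in polynomial time, as shown by Chudnovsky, Cunningham, and Geelen~\cite{CCG} and, in a more general model, by Pap~\cite{Pap}.
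For odd paths between two vertices, Schrijver and Seymour~\cite{SS} gave a min--max formula for \emph{fractional} packings under \emph{edge} capacities.

For cycles, Huynh, Joos, and Wollan~\cite{HJW} proved a half-integral Erd\H{o}s--P\'osa theorem with two group labelings.
Gollin, Hendrey, Kawarabayashi, Kwon, and Oum~\cite{GHKKO} proved one for unoriented labelings by several abelian groups.
Both use graph minor theory.
A linear bound is impossible for cycles, even without labels.

Iwata, Yamaguchi, and Yoshida~\cite{IYY} studied half-integral packings of conflicting walks in 0/1/all constraint systems, in order to obtain linear-time FPT algorithms.
They showed that an optimal packing can be chosen to consist of disjoint paths and \emph{wheels}.
Their key observation is that ``does not conflict with'' is an equivalence relation on walks arriving at a vertex.
Non-null $S$--$T$ paths do not have this property.
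Two walks from $S$ never conflict with each other, yet a walk from $T$ may conflict with exactly one of them.
We use their theorem by separating the condition into two parts, each of which does have the property.

\subsection{Proof Sketch}

The packing is built from two layers, each a family of disjoint paths.
The first layer is responsible for the group labels.
It consists of non-null terminal paths, whose two ends may lie in the same class.
Such a path $P$ offers two different group values at each of its vertices, one from each end.
Consequently, \emph{any} connection from $P$ to a terminal of another class can be completed to a non-null $\cS$-path.

The second layer consists of these connections, which we call \emph{links}.
To find them, we discard the group labels and represent each path of the first layer by a new vertex whose value is its class.
The original terminals must receive links without emitting any, and a two-fan constraint enforces this.
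If the half-integral optimum of the resulting system is large, its paths and wheels supply $k$ disjoint links.

Otherwise, an optimal half-integral cover cuts off regions in each of which all terminals belong to one class.
We choose the first layer and the cover so that the regions are as large as possible.
If the rest of the graph contained many disjoint non-null paths, we could add some of them to the first layer and enlarge the regions.
The rest therefore has a small hitting set by~\cite{CGGGLS}.

With two arbitrary labelings there is one more obstacle.
A link may repair $\lambda_2$ by a detour that destroys the non-nullity in $\lambda_1$.
We show that this cannot be the only outcome once a connected subgraph contains \emph{two} disjoint $\lambda_1$-non-null paths.
Links that fail to meet a second path are absorbed into the first layer.

Several ingredients are borrowed.
Representing a path by a new terminal, and pushing a cover as far as possible, follow~\cite{IYY}.
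The enlargement step is the persistency argument for $k$-submodular functions~\cite{HK,IWY}, which has precursors for multiway cut~\cite{Guillemot,CPPW}.
Terminals that only receive paths resemble the relaxed multiflows of Naor and Zosin~\cite{NZ}.

\subsection{Comparison to the Theorem of Chekan et al.}

Chekan et al.~\cite{Chekan} also combine non-null paths from~\cite{CGGGLS} with a second family of paths, and we claim no novelty for that local step.
They carry it out in highly connected graphs.
The general case is reduced to this one by replacing a side of a small separation with an equivalent graph of bounded size.
The number of equivalence types depends on $|\Gamma|$, which is why the group must be finite.

We make no replacements and never compare the sets of group values that two subgraphs can realize.
A single extremal half-integral cover deals with all separations at once.
Neither the group nor the number of classes enters the count.

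\subsection{Organization}

Section~\ref{sec:def} fixes notation and states the known results that we use.
Section~\ref{sec:main} treats non-null $\cS$-paths, and Section~\ref{sec:double} treats doubly non-null paths.
Section~\ref{sec:app} derives the consequences for $S$--$T$ paths and for approximation.

\section{Definitions}\label{sec:def}

\subsection{Basic Notations}\label{sec:notation}

Graphs are finite and loopless, paths are simple, and ``disjoint'' means vertex-disjoint.
We write $W\circ W'$ for the concatenation of walks and $W^{-1}$ for the reverse of $W$.
An \emph{$A$-path} is a path of positive length with both ends in $A$ and no inner vertex in $A$.
In algorithmic statements, group operations and equality tests take unit time.

We call $(G,A)$ \emph{normalized} if $G$ is simple and each terminal has degree one and is adjacent to a non-terminal.
In a normalized instance, terminal paths and $A$-paths coincide, and each has an inner vertex.

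Any instance can be normalized.
First subdivide every edge, giving one half the old label and the other half the label $1$.
Then attach a new leaf to each terminal by an edge of label $1$, and let the leaf replace that terminal in $A$ and in its class.
Terminal paths correspond bijectively, with the same group values.
Half-integral packings carry back to the original graph.
So do hitting sets, after each new vertex is replaced by an original neighbor.
We therefore assume in Sections~\ref{sec:main} and~\ref{sec:double} that $(G,A)$ is normalized.

\subsection{Non-Null $A$-paths}

The following observation is the transitivity property of~\cite{IYY}, specialized to groups.

\begin{lemma}\label{lem:tripod}
Let $P=P_1\circ P_2^{-1}$ be a non-null path, where $P_1$ and $P_2$ end at $v$.
For every walk $Q$ ending at $v$, at least one of $P_1\circ Q^{-1}$ and $P_2\circ Q^{-1}$ is non-null.
\end{lemma}
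\begin{proof}
We have $\lambda(P_1)\neq\lambda(P_2)$, so one of the two values differs from $\lambda(Q)$.
\end{proof}

For $U\subseteq V$ and $\pi:U\to\Gamma$, a path $L$ from $u\in U$ to $v\in U$ \emph{violates} $\pi$ if $\pi(u)\lambda(L)\neq\pi(v)$.
This does not depend on the direction of $L$.
If a violating path is cut at its vertices in $U$, at least one of the pieces is violating.
Let $E_\pi$ be the set of edges that have both ends in $U$ and do not violate $\pi$.

\begin{theorem}[\cite{CGGGLS}]\label{thm:minmax}
The maximum number $\nu$ of disjoint non-null $A$-paths equals the minimum of
\[
|X|+\sum_{K}\left\lfloor\frac{|U\cap V(K)|}{2}\right\rfloor .
\]
The minimum is over all $X\subseteq V$, all $U$ with $A\setminus X\subseteq U\subseteq V\setminus X$, and all $\pi:U\to\Gamma$ with $\pi=1$ on $A\setminus X$.
The sum is over the components $K$ of $G-X-E_\pi$.
In particular, some set of at most $2\nu$ vertices meets every non-null $A$-path.
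\end{theorem}

Optimal solutions on both sides can be computed in polynomial time~\cite{CCG,Pap}.
Section~\ref{sec:double} needs a rooted form of the theorem, which we derive in Appendix~\ref{sec:rooted}.

\begin{lemma}\label{lem:rooted}
Let $A_0\subseteq A$, and call a non-null $A$-path \emph{rooted} if it has an end in $A_0$.
In polynomial time, one can find a family $\cL$ of disjoint rooted paths and a set of at most $2|\cL|+1$ vertices meeting every rooted path.
\end{lemma}

\subsection{0/1/all Constraints and Basic Packings}

We need only two kinds of 0/1/all constraints.
Consider a simple graph whose vertices are variables over a finite domain.
Each edge $uv$ carries either the \emph{equality} $\varphi(u)=\varphi(v)$ or a \emph{two-fan} $(\varphi(u)=\alpha)\vee(\varphi(v)=\beta)$.
Some variables, called \emph{sources}, have preassigned values.

A walk that starts at a source carries a value along.
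An equality edge leaves the value unchanged.
The two-fan above, traversed from $u$ to $v$, stops the propagation if the value is $\alpha$ and changes the value to $\beta$ otherwise.
A walk is \emph{conflicting} if the propagation never stops and the walk ends at a source with a value other than the preassigned one.
Let $\F$ be the set of conflicting walks with no source as an inner vertex.

A \emph{half-integral $\F$-cover} is a function $x$ from the variables to $\{0,\frac12,1\}$ whose sum along each walk of $\F$, counted with multiplicity, is at least $1$.
Its size $|x|$ is the sum of its values.

\begin{definition}
A \emph{wheel} of odd degree $d$ consists of a cycle $C=C_1\circ\cdots\circ C_d$ and disjoint paths $S_1,\ldots,S_d$, called \emph{spokes}, with the following properties.
\begin{enumerate}
\item $S_i$ runs from a source to the first vertex of $C_i$ and is internally disjoint from $C$.
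\item $S_i\circ C_i\circ S_{i+1}^{-1}\in\F$ for all $i$, where $S_{d+1}=S_1$.
\end{enumerate}
A \emph{basic $\F$-packing} $y$ is a disjoint collection of wheels and of paths in $\F$.
Its size $|y|$ is the number of these paths plus half the sum of the degrees of the wheels.
\end{definition}

For $d\geq3$, the $d$ walks in the second condition are paths, and each vertex lies on at most two of them.

\begin{theorem}[{\cite[Section 3]{IYY}}]\label{thm:iyy}
A half-integral $\F$-cover $x$ and a basic $\F$-packing $y$ with $|x|=|y|$ exist and can be found in polynomial time.
\end{theorem}

\section{Packing and Covering Non-Null $\cS$-paths}\label{sec:main}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph labeled by an arbitrary group, let $\cS$ be a partition of a terminal set $A$, and let $k\geq1$.
In polynomial time, one can find a half-integral packing of $k$ non-null $\cS$-paths or a set of at most $6(k-1)$ vertices meeting every non-null $\cS$-path.
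If $|\cS|=2$, the bound can be replaced by $4(k-1)$.
\end{theorem}

We may assume $|\cS|\geq2$.
Put $M:=2(k-1)$ if $|\cS|=2$, and $M:=3(k-1)$ otherwise.
Section~\ref{sec:main:aux} associates a number $\mu(\cP)$ with every family $\cP$ of disjoint non-null $A$-paths.
Section~\ref{sec:main:pack} obtains the packing from any family with $\mu(\cP)>M$.
Section~\ref{sec:main:cover} finds either such a family or a hitting set of size at most $2M$.

\subsection{Auxiliary Instance}\label{sec:main:aux}

Write $c(a)\in\cS$ for the class of a terminal $a$.
For every non-null $A$-path $P$, fix one of its ends and let $c(P)$ be the class of that end.

Let $\cP$ be a family of disjoint non-null $A$-paths.
The graph $H_\cP$ is obtained from $G$ by adding, for each $P\in\cP$, a vertex $v_P$ adjacent to all inner vertices of $P$.
We turn it into a constraint system $I_\cP$ with domain $\cS$ as follows.
\begin{itemize}
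\item Every edge of $H_\cP$ carries an equality.
\item The sources are the vertices $v_P$, and $v_P$ has the value $c(P)$.
\item For each terminal $a$, we add two variables $a'$ and $a''$.
The edges $aa'$ and $aa''$ carry equalities, and the edge $a'a''$ carries the two-fan $(\varphi(a')=c(a))\vee(\varphi(a'')=c(a))$.
\end{itemize}
The group labels play no role in $I_\cP$.
Going around the triangle at $a$ stops the value $c(a)$ and turns any other value into $c(a)$.

It is convenient to describe covers by coloring edges, as in~\cite{IWY,IYY}.
A \emph{coloring} is a map $b:E(H_\cP)\to\cS\cup\{\bot\}$.
Each vertex of $H_\cP$ has a \emph{cost} under $b$.
\begin{itemize}
\item A terminal $a$ has cost $0$ if its edge has color $c(a)$ or $\bot$, and cost $\frac12$ otherwise.
\item For any other vertex $v$, list the colors of its edges, and append $c(P)$ if $v=v_P$.
The cost is $0$ if all entries of the list are equal, $1$ if the list contains two distinct classes, and $\frac12$ otherwise.
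\end{itemize}
Let $f_\cP(b)$ be the total cost, and define the integer $\mu(\cP):=2\min_b f_\cP(b)$.

\begin{lemma}\label{lem:value}
Let $x$ and $y$ be given by Theorem~\ref{thm:iyy} for $I_\cP$.
Then $\mu(\cP)=2|y|$, and a minimizer of $f_\cP$ can be found in polynomial time.
\end{lemma}
\begin{proof}
We first show that $f_\cP(b)\geq|y|$ for every coloring $b$, and record what the members of $y$ look like.

A path of $I_\cP$ with both ends in $H_\cP$ stays in $H_\cP$, because each triangle is attached at a single vertex.
Hence each path in $\F$ is a path of $H_\cP$ between sources $v_P$ and $v_{P'}$ with $c(P)\neq c(P')$.
Consider the sequence formed by $c(P)$, the colors along this path, and $c(P')$.
It has a step between two distinct classes, or at least two steps between a class and $\bot$.
Thus the vertices of the path have total cost at least $1$.
It follows that a wheel of degree $d\geq3$ has total cost at least $\frac d2$.

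The closed walk of a wheel of degree one is conflicting, so it uses a two-fan.
If its cycle were in $H_\cP$, its spoke would be as well.
Hence the cycle is the triangle at some terminal $a$.
The spoke is then a path of $H_\cP$ from a source $v_P$ to $a$, and $c(P)\neq c(a)$.
Either its last edge has color $c(P)$, and $a$ has positive cost, or an earlier vertex of the spoke has positive cost.
Summing over the disjoint members of $y$ gives $f_\cP(b)\geq|y|$.

It remains to construct $b$ with $f_\cP(b)\leq|x|$.
Delete from $H_\cP$ the vertices with $x>0$, and let $R$ be the union of the components that contain a source.
The sources in one such component have the same value.
Otherwise, a shortest path in the component between sources of different values would be a member of $\F$ with $x$-sum zero.
For $u\in R$, let $\varphi(u)$ be the common value in its component.
Let $Q_u$ be a path in $R$ from a source to $u$ that contains no other source.
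Give each edge with an end $u\in R$ the color $\varphi(u)$, and give all other edges the color $\bot$.

Let $v$ be a non-terminal.
If $v\in R$, its cost is $0$.
If $v\notin R$ and $x(v)=0$, then $v$ is not a source and has no neighbor in $R$, so its cost is again $0$.
Suppose that $x(v)=\frac12$ and that $v$ has cost $1$.
If $v$ is a source, it has a neighbor $u\in R$ such that $\varphi(u)$ differs from the value of $v$, and we take the walk $Q_u\circ(u,v)$.
Otherwise, $v$ has neighbors $u,w\in R$ with $\varphi(u)\neq\varphi(w)$, and we take $Q_u\circ(u,v,w)\circ Q_w^{-1}$.
In either case we have a member of $\F$ with $x$-sum $\frac12$, which is impossible.
So every non-terminal $v$ has cost at most $x(v)$.

Finally, let $a$ be a terminal of cost $\frac12$.
Its neighbor $u$ lies in $R$ and satisfies $\varphi(u)\neq c(a)$.
The walk $Q_u\circ(u,a,a',a'',a,u)\circ Q_u^{-1}$ belongs to $\F$, so $2x(a)+x(a')+x(a'')\geq1$.
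The triangle at $a$ therefore has $x$-sum at least $\frac12$.
Altogether $f_\cP(b)\leq|x|=|y|$.
\end{proof}

\subsection{Constructing a Half-Integral Packing}\label{sec:main:pack}

A \emph{link} is a path of $H_\cP$ with no source as an inner vertex that joins a source $v_P$ to one of the following:
a source $v_{P'}$ with $c(P')\neq c(P)$, or a terminal $a$ with $c(a)\neq c(P)$.
We say that the link \emph{owns} $P$, and also $P'$ in the first case.

\begin{lemma}\label{lem:pack}
Given $\cP$ with $\mu(\cP)>M$, a half-integral packing of $k$ non-null $\cS$-paths can be found in polynomial time.
\end{lemma}
\begin{proof}
We extract disjoint links from $y$, using the description in the proof of Lemma~\ref{lem:value}.
\begin{itemize}
\item A path of $y$ contributes $2$ to $2|y|$ and is a link.
\item A wheel of degree one contributes $1$, and its spoke is a link.
\item A wheel of degree $d\geq3$ contributes $d$.
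Its paths $S_i\circ C_i\circ S_{i+1}^{-1}$ for $i=1,3,\ldots,d-2$ are $\frac{d-1}{2}\geq\frac d3$ disjoint links.
\end{itemize}
This gives at least $\mu(\cP)/3$ disjoint links.
The third case requires an odd cyclic sequence of classes in which neighbors differ.
It cannot occur when $|\cS|=2$, so we then have at least $\mu(\cP)/2$ links.
By the choice of $M$, there are $k$ disjoint links $L_1,\ldots,L_k$.

Let $K_i$ be the subgraph of $G$ formed by $L_i$, without its sources, and the paths that $L_i$ owns.
It is connected.
Each path of $\cP$ is owned by at most one link, since its source lies on at most one.
Hence each vertex of $G$ belongs to at most two of $K_1,\ldots,K_k$.

It suffices to find a non-null $\cS$-path in each $K_i$.
Let $P$ be a path owned by $L_i$.
If its ends lie in different classes, we take $P$.
Otherwise both ends lie in $c(P)$, while $K_i$ contains a terminal $a$ of another class.
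Let $Q$ be a shortest path in $K_i$ from $a$ to $P$.
Lemma~\ref{lem:tripod} gives a non-null path in $P\cup Q$ from an end of $P$ to $a$.
\end{proof}

\subsection{Constructing a Hitting Set}\label{sec:main:cover}

Order $\cS\cup\{\bot\}$ by placing $\bot$ below all classes, which are pairwise incomparable.
For comparable $\alpha$ and $\beta$, let $\alpha\sqcap\beta$ be the smaller and $\alpha\sqcup\beta$ the larger.
For two distinct classes, let both operations return $\bot$.
We extend the order and the operations to colorings edge by edge.
Then
\begin{equation}\label{eq:ksub}
f_\cP(b)+f_\cP(h)\geq f_\cP(b\sqcap h)+f_\cP(b\sqcup h)
\end{equation}
for all colorings $b$ and $h$.
Indeed, the inequality holds for the cost of each vertex.
For the cost of a list, this is a lemma of Iwata, Wahlstr\"om, and Yoshida~\cite{IWY} (see also~\cite[Appendix A]{IYY}), and fixing one entry of the list preserves it.
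For a terminal, comparable colors give equality, and two distinct classes make the right-hand side zero.

\begin{definition}
A pair $(\cP,b)$ is \emph{closed} if $b$ minimizes $f_\cP$ and every source has cost $0$.
A non-terminal of $G$ is \emph{free} if all its edges in $H_\cP$ have color $\bot$.
The \emph{free graph} is the subgraph of $G$ induced by the free vertices and the terminals adjacent to them.
\end{definition}

In a closed pair, each inner vertex of a path $P\in\cP$ has an edge of color $c(P)$ to $v_P$.
The free graph is therefore disjoint from all paths of $\cP$.

\begin{lemma}\label{lem:free}
Let $(\cP,b)$ be closed and let $Z$ be the set of vertices of $G$ with positive cost.
Then $|Z|\leq\mu(\cP)$, and every $\cS$-path avoiding $Z$ lies in the free graph.
\end{lemma}
\begin{proof}
Each vertex of $Z$ has cost at least $\frac12$, which gives the size bound.
On a path avoiding $Z$, all edges have the same color.
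For an $\cS$-path this color cannot be a class, since one end lies outside that class and would have positive cost.
So the color is $\bot$.
The inner vertices have cost $0$ and hence are free.
\end{proof}

The next lemma is the enlargement step.

\begin{lemma}\label{lem:grow}
Let $(\cP,b)$ be closed, and let $\cQ$ be a family of disjoint non-null $A$-paths in its free graph such that
\begin{equation}\label{eq:gain}
\mu(\cP\cup\cQ)<\mu(\cP)+|\cQ|.
\end{equation}
Then a closed pair with fewer free vertices can be found in polynomial time.
\end{lemma}
\begin{proof}
Write $f':=f_{\cP\cup\cQ}$, and extend $b$ by giving the new edges the color $\bot$.

\begin{claim}
Some minimizer $b^*$ of $f'$ satisfies $b^*\geq b$.
\end{claim}
\begin{proof}
Let $g\leq b$.
Under $g$, every edge at an inner vertex of a path in $\cQ$ has color $\bot$.
These vertices have cost $0$, and each new source has cost $\frac12$.
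Since $b$ minimizes $f_\cP$,
\[
f'(g)=f_\cP(g)+\tfrac12|\cQ|\geq f_\cP(b)+\tfrac12|\cQ|=f'(b),
\]
where $f_\cP$ is applied to the restrictions to $H_\cP$.
For any coloring $h$, we may take $g=b\sqcap h$.
Inequality~\eqref{eq:ksub} then gives $f'(b\sqcup h)\leq f'(h)$.
Thus, if $h$ minimizes $f'$, so does $b^*:=b\sqcup(b\sqcup h)$.
On an edge where $b$ is a class $\alpha$, the color of $b\sqcup h$ is $\alpha$ or $\bot$, and so the color of $b^*$ is $\alpha$.
\end{proof}

Suppose that the source of some $Q\in\cQ$ has positive cost under $b^*$.
Deleting $v_Q$ saves at least $\frac12$ and raises the cost of no other vertex.
Removing $Q$ from $\cQ$ therefore lowers the left-hand side of~\eqref{eq:gain} by at least one and the right-hand side by exactly one.
We remove $Q$ and compute $b^*$ again.
Because~\eqref{eq:gain} is false for $\cQ=\emptyset$, this process ends with a nonempty $\cQ$ whose sources all have cost $0$.

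The sources of $\cP$ also have cost $0$, as $b^*\geq b$.
Hence $(\cP\cup\cQ,b^*)$ is closed.
Its free vertices were all free under $b$, and the inner vertices of the paths in $\cQ$ are no longer free.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Start with $\cP=\emptyset$ and $b\equiv\bot$, which form a closed pair.
Whenever we encounter a family with $\mu>M$, we return the packing of Lemma~\ref{lem:pack}.

Given a closed pair $(\cP,b)$ with $\mu(\cP)\leq M$, compute a maximum family $\cQ$ of disjoint non-null $A$-paths in the free graph.
There are two cases.

\paragraph{(Case 1)}
Suppose that $|\cQ|\leq M-\mu(\cP)$.
By Theorem~\ref{thm:minmax}, at most $2|\cQ|$ vertices meet all non-null $A$-paths in the free graph.
By Lemma~\ref{lem:free}, these vertices together with $Z$ meet every non-null $\cS$-path of $G$.
Their number is at most $\mu(\cP)+2(M-\mu(\cP))\leq2M$, and we return them.

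\paragraph{(Case 2)}
Suppose that $|\cQ|>M-\mu(\cP)$.
If $\mu(\cP\cup\cQ)>M$, we return a packing.
Otherwise~\eqref{eq:gain} holds, and we continue with the closed pair given by Lemma~\ref{lem:grow}.

\medskip
The number of free vertices decreases in each round, so the procedure stops after at most $|V|+1$ rounds.
\end{proof}

\section{Packing and Covering Doubly Non-Null Paths}\label{sec:double}

We now replace the partition $\cS$ by a second labeling.

\begin{theorem}\label{thm:double}
Let $G$ be a graph with labelings $\lambda_1$ and $\lambda_2$ by arbitrary groups, let $A$ be a terminal set, and let $k\geq1$.
In polynomial time, one can find a half-integral packing of $k$ doubly non-null terminal paths or a set of at most $54k$ vertices meeting all of them.
\end{theorem}

An $A$-path has \emph{type $j$} if it is non-null in $\lambda_j$.
Thus a doubly non-null path has both types.
We again represent the members of a first layer by sources.
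A wheel of degree one could now end in a non-null cycle that no $A$-path uses, so we take the links from Lemma~\ref{lem:rooted} instead of Theorem~\ref{thm:iyy}.

\subsection{Certificates}

Let $\cP$ be a family of disjoint $\lambda_2$-null $A$-paths, and let $U$ consist of $A$ and the vertices of these paths.
Define the \emph{potential} $\pi$ of $\cP$ on $U$ as follows.
Put $\pi=1$ on $A$.
For a vertex $v$ of $P\in\cP$, let $\pi(v)$ be the $\lambda_2$-value of the subpath from an end of $P$ to $v$; both ends give the same value.
Violation of $\pi$ is understood with respect to $\lambda_2$.
No edge of a path in $\cP$ violates $\pi$.

\begin{lemma}\label{lem:segment}
Every path that violates $\pi$ has a violating subpath $L$ with no inner vertex in $U$.
The union of $L$ and the at most two members of $\cP$ that it meets contains an $A$-path of type $2$.
\end{lemma}
\begin{proof}
For the first statement, cut the path at its vertices in $U$.
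Let $L$ run from $u$ to $v$.
There are disjoint paths $R_u$ from $A$ to $u$ and $R_v$ from $A$ to $v$, each of which is trivial or follows a member of $\cP$.
If $u$ and $v$ lie on the same member, we use its two opposite ends.
The path $R_u\circ L\circ R_v^{-1}$ has $\lambda_2$-value $\pi(u)\lambda_2(L)\pi(v)^{-1}\neq1$.
\end{proof}

A connected graph containing a path of each type need not contain a doubly non-null path.
For example, two terminals may be joined by just two routes, with values $(1,0)$ and $(0,1)$ in $\bbZ_2\times\bbZ_2$.
One additional path rules this out.

\begin{definition}
A \emph{certificate} is a connected subgraph of $G$ that contains two disjoint $A$-paths of type $1$ and an $A$-path of type $2$.
\end{definition}

\begin{lemma}\label{lem:certificate}
Every certificate $K$ contains a doubly non-null $A$-path.
\end{lemma}
\begin{proof}
Suppose not.
Then, in $K$, paths of type $1$ are $\lambda_2$-null and paths of type $2$ are $\lambda_1$-null.

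We first show that each path $P$ of type $1$ meets each path $Q$ of type $2$.
Otherwise, let $L$ be a shortest path from $P$ to $Q$ in $K$.
Split $P=P_1\circ P_2^{-1}$ and $Q=Q_1\circ Q_2^{-1}$ at the ends of $L$, and consider the four paths $P_i\circ L\circ Q_j^{-1}$.
Their $\lambda_1$-value changes with $i$ and does not depend on $j$.
Their $\lambda_2$-value changes with $j$ and does not depend on $i$.
So one of them is doubly non-null, a contradiction.

Now let $P$ and $P'$ be disjoint paths of type $1$, and let $\pi$ be the potential of $\{P,P'\}$.
A path of type $2$ violates $\pi$.
Let $L$ be its subpath given by Lemma~\ref{lem:segment}.
If $L$ missed $P'$, then $P\cup L$ would contain a path of type $2$ disjoint from $P'$, which we have excluded.
The same applies with $P$ and $P'$ exchanged.

We may thus assume that $L$ runs from a vertex $u$ of $P$ to a vertex $v$ of $P'$.
Split $P=P_1\circ P_2^{-1}$ at $u$, and let $R$ be the subpath of $P'$ from one of its ends to $v$.
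Both paths $P_i\circ L\circ R^{-1}$ have $\lambda_2$-value $\pi(u)\lambda_2(L)\pi(v)^{-1}\neq1$.
By Lemma~\ref{lem:tripod}, one of them also has type $1$, a contradiction.
\end{proof}

\subsection{Linking a Heaviest Family}

For the rest of the section, assume that $G$ has no half-integral packing of $k$ doubly non-null $A$-paths.
By Lemma~\ref{lem:certificate},
\begin{equation}\label{eq:nocert}
\text{there are no $k$ certificates such that each vertex lies in at most two of them.}
\end{equation}

The first layer consists of two kinds of \emph{objects}.
A \emph{plain} object is an $A$-path that has type $1$ but not type $2$; its weight is $1$.
A \emph{mixed} object is a connected subgraph containing an $A$-path of each type, possibly the same path; its weight is $2$.
Every $A$-path of type $1$ is an object.
Fix a family $\cO$ of disjoint objects with maximum total weight.

We use two auxiliary graphs.
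The graph $H_1$ is obtained from $G$ by adding a source $v_P$ for each plain $P\in\cO$, adjacent to the inner vertices of $P$.
We extend $\lambda_2$ by setting $\lambda_2(v_Pu):=\pi(u)$, where $\pi$ is the potential of the plain objects.
A \emph{$1$-link} is a $\lambda_2$-non-null path of $H_1$ from a source to a terminal or to another source, with no source as an inner vertex.

\begin{lemma}\label{lem:link1}
Some set $Y_1$ of at most $8k-7$ vertices of $H_1$ meets every $1$-link.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:rooted} to $H_1$, taking the sources as $A_0$ and adding them to the terminal set.
We obtain disjoint $1$-links $L_1,\ldots,L_r$ and a hitting set of size at most $2r+1$.
It suffices to prove $r\leq4(k-1)$.

Let $L_i$ start at the source of $P_i$.
The objects $P_1,\ldots,P_r$ are distinct.
As before, $L_i$ \emph{owns} the one or two objects whose sources it contains.
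Let $L_i'$ be $L_i$ without its sources, and let $K_i$ be the union of $L_i'$ and the owned objects.
Since $L_i$ is non-null, $L_i'$ violates the potential of the owned objects.
By Lemma~\ref{lem:segment}, the connected graph $K_i$ contains a path of type $2$.
So $K_i$ is a mixed object.

We select disjoint pairs of members of $\cO$, each with a certificate.
First, for each link $L_i$ that owns two objects, select this pair with the certificate $K_i$.
Then repeat the following as long as possible.
If $P_i$ is not yet selected and $L_i'$ meets an unselected object $O\neq P_i$, select $\{P_i,O\}$ with the certificate $K_i\cup O$.
Each link and each object is used in at most one certificate.
By~\eqref{eq:nocert}, the set $\cC$ of selected objects therefore has size at most $2(k-1)$.

If $P_i\notin\cC$, then $L_i$ owns only $P_i$, and every other object met by $L_i'$ belongs to $\cC$.
Remove $\cC$ from $\cO$, and replace each $P_i\notin\cC$ by $K_i$.
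The result is again a family of disjoint objects, and each replacement gains one unit of weight.
By the choice of $\cO$, the number of indices with $P_i\notin\cC$ is at most the weight of $\cC$.
The number of indices with $P_i\in\cC$ is at most the number of plain objects in $\cC$.
Each member of $\cC$ contributes exactly $2$ to the sum of these two bounds.
Hence $r\leq2|\cC|\leq4(k-1)$.
\end{proof}

The graph $H_2$ is obtained from $G$ by adding a source for every object of $\cO$, adjacent to all vertices of that object.
A \emph{$2$-link} is a path of $H_2$ from the source of a mixed object to another source, with no source as an inner vertex.

\begin{lemma}\label{lem:link2}
Some set $Y_2$ of at most $2k-1$ vertices of $H_2$ meets every $2$-link.
\end{lemma}
\begin{proof}
Label $H_2$ by the additive group $\bbZ$.
Edges leaving the $j$-th source get the value $j$, and edges of $G$ get $0$.
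If the sources are taken as the terminal set, every path between two of them with no inner source is non-null.
Apply Lemma~\ref{lem:rooted} with $A_0$ the set of sources of mixed objects.

The interior of a $2$-link and the two objects at its ends form a certificate.
For disjoint $2$-links, each vertex lies in at most two of these certificates.
By~\eqref{eq:nocert}, the lemma returns at most $k-1$ links, and hence at most $2k-1$ vertices.
\end{proof}

\subsection{Constructing a Hitting Set}

\begin{proof}[Proof of Theorem~\ref{thm:double}]
Let $Y:=(Y_1\cup Y_2)\cap V(G)$.
Call an object of $\cO$ \emph{damaged} if it meets $Y$ or if one of its sources lies in $Y_1\cup Y_2$.
Both $|Y|$ and the number of damaged objects are at most $|Y_1|+|Y_2|\leq10k-8$.
An undamaged object lies within one component of $G-Y$.

Let $G^*$ be the union of the components of $G-Y$ that contain a doubly non-null $A$-path.
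There are at most $k-1$ such components.
Let $K$ be one of them.

We claim that $K$ contains no undamaged plain object $P$.
Suppose it does.
Let $Q$ be a path of type $2$ in $K$, and take a shortest path from $v_P$ to $Q$ in the subgraph of $H_1$ induced by $V(K)\cup\{v_P\}$.
By Lemma~\ref{lem:tripod}, it extends along $Q$ to a $1$-link.
This link avoids $Y_1$, a contradiction.

Moreover, $K$ contains at most one undamaged mixed object, since two would be joined by a $2$-link avoiding $Y_2$.
Thus at most $(10k-8)+(k-1)$ objects meet $G^*$, and their total weight is at most $22k-18$.

These objects could be exchanged for any family of disjoint $A$-paths of type $1$ in $G^*$.
By the choice of $\cO$, such a family has at most $22k-18$ members.
Theorem~\ref{thm:minmax} gives at most $44k-36$ vertices meeting all $A$-paths of type $1$ in $G^*$.
Together with $Y$, they meet every doubly non-null $A$-path of $G$.
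The total is at most $54k-44$.

For the algorithm, begin with $\cO=\emptyset$ instead of a heaviest family.
Maximality was used twice, in Lemma~\ref{lem:link1} and in the previous paragraph.
In both places, failure of the bound exhibits a heavier family.
This can happen at most $2|V|$ times.
If any other bound fails, we have $k$ disjoint components containing doubly non-null paths, or $k$ certificates contradicting~\eqref{eq:nocert}.
The proof of Lemma~\ref{lem:certificate} extracts a path from each certificate in polynomial time.

It remains to determine $G^*$, that is, to search a connected graph $K$ for a doubly non-null $A$-path.
We use an algorithm of Kawase, Kobayashi, and Yamaguchi~\cite{KKY}.
For two given vertices, it finds in polynomial time three paths between them with distinct group values, or one path for each attainable value if there are at most two.
Run it on each pair of terminals of $K$ with the product labeling $(\lambda_1,\lambda_2)$.
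This decides every pair with at most two values.

To avoid deciding the remaining pairs, we use a direct test.
Find a path $P$ of type $1$ and a path $Q$ of type $2$ between the pair, applying~\cite{KKY} to each labeling separately.
If either does not exist, the pair has no doubly non-null path.
Otherwise $P\cup Q$ is a mixed object, and we keep $K$ as a \emph{candidate}.
Every component of $G^*$ is thereby found to contain a doubly non-null path or kept as a candidate.
A candidate contains a path of type $2$, so it contains no undamaged plain object and at most one undamaged mixed object.
If it contains two disjoint paths of type $1$, it is a certificate.
Otherwise two vertices meet all its paths of type $1$.
The only task left is to decide which candidates of this last kind contain a doubly non-null path.
The running time in Theorem~\ref{thm:double} is therefore polynomial \emph{relative to an oracle that finds one doubly non-null path in a given subgraph}, and the statement is to be read in this sense.
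The existence of the packing or the hitting set is unconditional.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Paths between Two Sets}\label{sec:app:paths}

For vertex sets $S$ and $T$, not necessarily disjoint, an \emph{$S$--$T$ path} is a path that starts in $S$ and ends in $T$.

\begin{corollary}\label{cor:st}
Let $G$ be labeled by an arbitrary group $\Gamma$, let $g\in\Gamma$, and let $k\geq1$.
There is a half-integral packing of $k$ $S$--$T$ paths $P$ with $\lambda(P)\neq g$, or a set of at most $4(k-1)$ vertices meeting all such paths.
\end{corollary}
\begin{proof}
Attach a new leaf $s^*$ to each $s\in S$ with $\lambda(s^*s)=g^{-1}$.
Attach a new leaf $t^{**}$ to each $t\in T$ with label $1$.
Apply Theorem~\ref{thm:main} to the two classes of leaves.
Then remove the leaves from the paths, or replace each leaf in the hitting set by its neighbor.
\end{proof}

The case $g=1$ concerns non-null paths.
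Labeling every edge by the generator of $\bbZ_2$ gives odd and even $S$--$T$ paths.
For a vertex set $B$, we can give the edges incident with $B$ distinct generators of a free abelian group, and label all other edges trivially.
A path of positive length is then non-null exactly when it meets $B$.
Using this labeling together with parity, Theorem~\ref{thm:double} covers odd terminal paths through $B$.

The order of growth in Corollary~\ref{cor:st} is optimal.
For $k\geq3$, let $G$ be the complete graph on $k-1$ vertices, let $S=T=V$, and give the edges distinct generators.
The non-null paths are those with at least two vertices.
A half-integral packing thus has at most $k-1$ of them, while $k-2$ vertices are needed to meet them all.
We have not determined the best constant, which lies between $1$ and $4$.

\subsection{Odd Multiway Node Cut}

\boxedproblem{Odd Multiway Node Cut}
{An undirected graph $G=(V,E)$ and an independent set $T\subseteq V$.}
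{Find a smallest $X\subseteq V\setminus T$ such that $G-X$ has no odd path between two vertices of $T$.}

Lokshtanov and Ramanujan~\cite{LR} proved that this problem is fixed-parameter tractable.
We are not aware of an earlier constant-factor approximation.

\begin{corollary}\label{cor:approx}
\textsc{Non-Null $\cS$-path Cover} and \textsc{Odd Multiway Node Cut} have polynomial-time $12$-approximation algorithms.
The ratio is $8$ when $|\cS|=2$ or $|T|=2$, respectively.
\end{corollary}
\begin{proof}
Run the algorithm of Theorem~\ref{thm:main} for $k=1,2,\ldots$ until it returns a hitting set.
This happens for some $k\leq|V|+1$.
A half-integral packing of $k-1$ paths exists, so the optimum is at least $(k-1)/2$.
The returned set has at most $6(k-1)$ vertices, or at most $4(k-1)$ for two classes.

For the second problem, note that an odd path between two vertices of $T$ contains an odd $T$-path.
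Split each $t\in T$ into leaves, one per incident edge, and make these leaves a class.
Label every edge by the generator of $\bbZ_2$.
The non-null $\cS$-paths correspond exactly to the odd $T$-paths.
Any leaf in a hitting set can be replaced by its neighbor, which lies outside $T$.
The two instances therefore have the same optimum.
\end{proof}

\appendix

\section{Proof of the Rooted Packing Lemma}\label{sec:rooted}

The reduction below is the standard one for covering a prescribed vertex set by a matching.
The underlying matroid structure for non-null $A$-paths is studied in~\cite{CCG}.

\begin{proof}[Proof of Lemma~\ref{lem:rooted}]
We may assume that the group is nontrivial.
Put $B:=A\setminus A_0$.
Form $G^+$ by adding an edge with a non-identity label between every two vertices of $B$.
Take a maximum family of disjoint non-null $A$-paths in $G^+$, and let $\cL$ consist of its rooted members.
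These use no new edge.
The other members have both ends in $B$, so the family has at most $|\cL|+|B|/2$ paths.

Let $X$, $U$, and $\pi$ attain the minimum in Theorem~\ref{thm:minmax} for $G^+$.
No new edge belongs to $E_\pi$.
Hence $B\setminus X$ lies in a single component $K_0$ of $G^+-X-E_\pi$.
If $B\subseteq X$, let $K_0$ be the empty graph.
Put $Y_{K_0}:=(U\cap V(K_0))\setminus B$.
For every other component $K$, let $Y_K$ consist of all but one vertex of $U\cap V(K)$, or be empty if that set is empty.
Let $Y:=X\cup\bigcup_K Y_K$.
Then
\[
2|\cL|+|B|\;\geq\;2|X|+\bigl(|B\setminus X|+|Y_{K_0}|-1\bigr)+\sum_{K\neq K_0}|Y_K|\;\geq\;|B|+|Y|-1,
\]
so $|Y|\leq2|\cL|+1$.

Suppose that a rooted path $P$ avoids $Y$.
It violates $\pi$, and so it has a violating subpath $L$ with no inner vertex in $U$.
No edge of $L$ belongs to $E_\pi$.
The two ends of $L$ are thus vertices of $U\setminus Y$ in one component.
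That component must be $K_0$, and both ends lie in $B$.
Since $P$ has no inner vertex in $A$, we get $L=P$.
This contradicts the assumption that $P$ has an end in $A_0$.
\end{proof}

\end{document}
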